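\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\pd}{\partial}
\newcommand{\re}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{Stable recovery of measurable quasilinear conductivities that saturate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse boundary value problem for $\nabla\cdot A(x,u,\nabla u)=0$ when the law $A$ saturates, that is, stays within a bounded distance of a linear law, as in a ferromagnet. Given the linear limit, the Dirichlet-to-Neumann map determines $A$ at almost every point, for all values of the solution and its gradient. The law may be anisotropic, merely measurable in $x$, and merely Lipschitz in $(u,\nabla u)$. This holds in every dimension, for equations and systems, with data on arbitrary boundary patches, and with no gauge. We also prove H\"older stability in $L^2$ with the optimal exponent $1/2$, without a priori regularity in $x$.
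\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Throughout, $\Omega$ is a bounded connected open subset of $\re^n$ with smooth boundary, $n\ge2$ and $N\ge1$. We study weak solutions $u\in H^1(\Omega;\re^N)$ of
\begin{equation}\label{eq}
\nabla\cdot A(x,u,\nabla u)=0\quad\text{in }\Omega,\qquad u|_{\pd\Omega}=f.
\end{equation}
Here $A:\Omega\times\re^N\times\MM\to\MM$, where $\MM$ is the space of $N\times n$ matrices with inner product $p\cdot q$. The choice $N=1$, $A=a(x,s,p)p$ gives the quasilinear conductivity equation. To include elasticity, we fix a map $\pi:\MM\to\MM$, which is either the identity or, when $N=n$, the projection onto symmetric matrices.

We call $A$ a \emph{saturating law with limit $\gamma$} if it is measurable in $x$ and, for some constants $\lambda_0,\mu_0>0$, the following hold for almost every $x$ and all $s,t,p,q$.

\medskip\noindent
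\textit{Ellipticity:}
\begin{equation}\label{ell}
\big(A(x,s,p)-A(x,s,q)\big)\cdot(p-q)\ge\lambda_0|\pi(p-q)|^2,\qquad A(x,s,0)=0.
\end{equation}
\textit{Continuity:}
\begin{equation}\label{lip}
|A(x,s,p)-A(x,t,q)|\le\mu_0\big(|s-t|+|\pi(p-q)|\big).
\end{equation}
\textit{Saturation:}
\begin{equation}\label{sat}
A(x,s,p)=\gamma(x)p+M(x,s,p),\qquad |M(x,s,p)|\le\mu_0.
\end{equation}
In \eqref{sat}, $\gamma(x)$ is a symmetric linear map of $\MM$. Letting $p\to\infty$ along rays gives
\begin{equation}\label{gam}
\gamma p\cdot p\ge\lambda_0|\pi p|^2,\qquad|\gamma p|\le\mu_0|\pi p|.
\end{equation}
We call $\gamma$ \emph{admissible} if it has a Lipschitz extension to $\re^n$ satisfying \eqref{gam}, possibly with other constants, for which $L=\nabla\cdot\gamma\nabla$ has the unique continuation property. This means that a solution of $Lv=0$ on a connected open set is zero if it vanishes on a ball. The following limits are admissible: all constant ones, by analyticity of solutions; all Lipschitz ones if $N=1$ \cite{AKS}; and isotropic elasticity tensors with smooth Lam\'e moduli \cite{DR}.

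\medskip
Condition \eqref{sat} does not restrict the law on bounded sets of gradients; see Remark \ref{rem:large}. It is the natural condition in magnetostatics without hysteresis. There $p$ is the magnetic field, $\gamma$ is the known permeability of vacuum, and $M$ is proportional to the magnetization, which cannot exceed its saturation value.

Problem \eqref{eq} has a solution for each $f\in H^{1/2}(\pd\Omega)$. If there are several, we select one, and all our results hold for any selection. Writing $u$ for this solution, the Dirichlet-to-Neumann (DN) map is
\begin{equation}\label{DN}
\langle\Gamma_Af,g\rangle=\int_\Omega A(x,u,\nabla u)\cdot\nabla v\,dx,\qquad v\in H^1(\Omega),\quad v|_{\pd\Omega}=g.
\end{equation}

Our first result recovers the whole law once its limit is known. The sets $\Sigma$ and $\Sigma'$ may be small and disjoint.

\begin{thm}\label{thm:unique}
Let $A,\ti A$ be saturating laws with the same admissible limit, and let $\Sigma,\Sigma'\subset\pd\Omega$ be nonempty and open. If $\Gamma_Af=\Gamma_{\ti A}f$ on $\Sigma'$ for all $f\in C_c^\infty(\Sigma)$, then
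\[
A(x,s,p)=\ti A(x,s,p)\qquad\text{for almost every }x\in\Omega\text{ and all }(s,p).
\]
\end{thm}

The recovery is stable, and finitely many moments of the flux are enough.

\begin{thm}\label{thm:stable}
Let $\gamma$ be admissible. There are $g_1,\dots,g_l\in H^{1/2}(\pd\Omega)$ and $C>0$, depending only on $\Omega,\gamma,\lambda_0,\mu_0$, with the following property. For all saturating laws $A,\ti A$ with limit $\gamma$, and every nonempty open $\Sigma\subset\pd\Omega$,
\begin{equation}\label{stab}
\int_\Omega\sup_{s,p}|A(x,s,p)-\ti A(x,s,p)|^2\,dx\le C\max_{j}\sup_{f\in C_c^\infty(\Sigma)}\big|\langle\Gamma_Af-\Gamma_{\ti A}f,g_j\rangle\big|.
\end{equation}
If $\gamma$ is constant, one can take for the $g_j$ a basis of the linear maps $\re^n\to\re^N$.
\end{thm}

The right side of \eqref{stab} is always finite, and its power cannot be raised; see Remark \ref{rem:sharp}. In magnetostatics, it compares the net magnetic moments of the two bodies.

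\medskip
For scalar conductivities, the limit need not be known.

\begin{thm}\label{thm:scalar}
Let $N=1$, and let $a(x,s,p)$ be measurable in $x$ and $C^1$ in $(s,p)$. Suppose that
\begin{gather*}
a\,\delta_{ij}+\tfrac12(a_{p_i}p_j+a_{p_j}p_i)\ge\lambda_0\delta_{ij}\quad\text{as quadratic forms},\\
|a|+|p||\nabla_pa|+|p||a_s|\le\mu_0,\qquad |p|\,|a(x,s,p)-\gamma(x)|\le\mu_0,
\end{gather*}
for some Lipschitz function $\gamma$. Let $\ti a$ satisfy the same conditions with some Lipschitz function $\ti\gamma$. If the laws $ap$ and $\ti ap$ have the same DN map, then $a(x,\cdot,\cdot)=\ti a(x,\cdot,\cdot)$ for almost every $x$.
\end{thm}

Two recent linear theorems \cite{O1,O2}, which we recall in Section \ref{sec:proof}, allow further unknown limits.

\begin{cor}\label{cor}
Let $A,\ti A$ be saturating laws with limits $\gamma,\ti\gamma\in C^\infty(\ov\Omega)$.

\smallskip
1. Let $N=1$ and $n\ge3$, and suppose that $\Gamma_Af=\Gamma_{\ti A}f$ on a nonempty open set $\Sigma\subset\pd\Omega$ for all $f\in C_c^\infty(\Sigma)$. Then $\ti A=\Phi_*A$ for a diffeomorphism $\Phi$ of $\ov\Omega$ fixing $\Sigma$ pointwise, where
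\[
(\Phi_*A)(\Phi(x),s,p)=|\det D\Phi|^{-1}D\Phi\,A(x,s,D\Phi^Tp).
\]

2. Let $N=n=3$, and let $\gamma,\ti\gamma$ be isotropic elasticity tensors. If $\Gamma_A=\Gamma_{\ti A}$, then $A=\ti A$.
\end{cor}

The saturation hypothesis cannot simply be removed: Theorem \ref{thm:unique} is false if $M$ may grow linearly in $p$. We do not settle the intermediate case $|M|\le C(1+|p|)^\theta$ with $0<\theta<1$.

\subsection{Discussion}

In Calder\'on's problem the law is linear, $A=\gamma(x)p$. A scalar $\gamma$ is determined by the DN map if it is smooth \cite{SyU} or Lipschitz \cite{BU,CR}. A matrix $\gamma$ can be determined at best up to a change of variables, as Tartar observed \cite{KV}. For smooth matrices and $n\ge3$, uniqueness modulo this gauge was recently announced in \cite{O1}. Stability requires a priori smoothness, and even then it is only logarithmic \cite{Ale,Man}.

\medskip
Nonlinear laws have mostly been studied by linearizing the DN map. This recovers conductivities $a(x,u)$ \cite{Su,SuU} and Taylor coefficients at zero gradient \cite{KN}; see \cite{HS} for gradient dependence in the plane. The closest general result is due to C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann \cite{CFKKU}. For $n\ge3$, they determine a scalar $a(x,s,p)$ which is smooth in $x$ and analytic in $p$. Without analyticity they obtain its Taylor series. Analytic conductivities are treated in the plane in \cite{LW}, and with partial data in \cite{KKU,WZ}. Laws independent of $x$ are recovered in \cite{MU,Sh}, with stability in \cite{Ki}, and for elasticity in \cite{JK}. Large boundary data are used for particular nonlinearities in \cite{CK,Lin}.

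\medskip
Our starting point is the paper of Shankar \cite{Sh}. It recovers a smooth, non-analytic $a(u,\nabla u)$ for all gradients, assuming that $a_s$ decays like $1/|p|$. It allows only restricted dependence on $x$, and asks about the general case. Theorem \ref{thm:scalar} answers this question under a decay condition of the same order, now placed on $a-\gamma$. Our results go beyond the works above in three ways.

\medskip
1. The dependence on $x$ is arbitrary and only measurable, with no analyticity in any variable.

\smallskip
2. Anisotropic laws and systems are determined, from arbitrary patches, with no gauge other than that of the linear limit.

\smallskip
3. Stability is of H\"older type in a strong norm, with no compactness assumption on the class of laws.

\medskip\noindent
The price is condition \eqref{sat} and the use of arbitrarily large data. Neither is needed in \cite{CFKKU}, so our theorems do not contain that result.

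\medskip
Linearizing \eqref{eq} would lead to an anisotropic linear problem with measurable coefficients, which is a harder problem. We use the boundedness of $M$ instead. By Runge approximation \cite{Lax,Mal}, the pair $(h,\nabla h)$ of a solution of $Lh=0$ can approximate \emph{any} measurable field in measure. This kind of approximation is classical for holomorphic functions, and is also reminiscent of Alberti's theorem \cite{Alb}. The gradient is huge on the exceptional set, but a bounded $M$ contributes almost nothing there. Thus boundary data give us pointwise control of the field applied inside the body.

The medium still responds nonlocally, and we deal with this by applying a finely layered field. Most layers carry values spread over a very large cube. On average their response is then insensitive to perturbations, and the body transmits signals like the linear medium $\gamma$. The remaining layers probe the law. The limit of fine layers is computed by the compensated compactness method of Murat and Tartar, with a nonlinear form of the lamination formula \cite{T,Mi}. The idea of switching off most of a medium by saturating it also underlies magnetic particle imaging \cite{GW}.

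\medskip
Section \ref{sec:lin} collects facts about $L$, and Section \ref{sec:jet} constructs solutions with prescribed jets. Section \ref{sec:lam} passes to layered fields. Section \ref{sec:det} derives the two main estimates, from which the theorems follow in Section \ref{sec:proof}.

\section{Preliminaries}

We write $X=\re^N\times\MM$ for the space of jets and $\|\cdot\|$ for the $L^2(\Omega)$ norm. Unless stated otherwise, constants $C$ depend only on $n,N,\Omega,\lambda_0,\mu_0$. We often omit the variable $x$. Objects associated with $\ti A$ carry a tilde. In this section $A$ and $\ti A$ have the same admissible limit $\gamma$.

\subsection{The linear problem}\label{sec:lin}

For both choices of $\pi$,
\begin{equation}\label{korn}
\|\nabla v\|\le\sqrt2\,\|\pi\nabla v\|\quad(v\in H^1_0),\qquad |c|\le\sqrt2\,|\pi(c\otimes e)|\quad(c\in\re^N,\ |e|=1).
\end{equation}
So $L$ is coercive on $H^1_0$. Let $h[f]$ be the solution of $Lh=0$ with boundary value $f$, and let $\Gamma_\gamma$ be the linear DN map. For $F\in L^2(\Omega;\MM)$, define $w[F]\in H^1_0(\Omega)$ by
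\begin{equation}\label{w}
\nabla\cdot(\gamma\nabla w[F]+F)=0.
\end{equation}
Then $\|w[F]\|_{H^1}\le C\|F\|$.

\begin{lem}\label{lem:id}
Problem \eqref{eq} has a solution. If $u$ is the selected solution and $F=M(x,u,\nabla u)$, then $u=h[f]+w[F]$ and
\begin{equation}\label{id}
\langle\Gamma_Af,g\rangle=\langle\Gamma_\gamma f,g\rangle+\int_\Omega F\cdot\nabla h[g]\,dx.
\end{equation}
\end{lem}

\begin{proof}
For $v\in L^2$, the problem $\nabla\cdot A(x,v,\nabla u)=0$, $u|_{\pd\Omega}=f$, is strongly monotone. It has a unique solution, which depends continuously on $v$. This solution equals $h[f]+w[M(x,v,\nabla u)]$, so it lies in a bounded subset of $H^1$ independent of $v$. Schauder's theorem gives a fixed point in $L^2$. To obtain \eqref{id}, use $h[g]$ as the test function in \eqref{DN}. The term $\int\gamma\nabla w[F]\cdot\nabla h[g]$ vanishes because $\gamma$ is symmetric.
\end{proof}

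The next lemma is the Runge property. We include the standard proof.

\begin{lem}\label{lem:runge}
Let $D$ be a finite union of open balls whose closures are disjoint and contained in $\Omega$. Let $\Sigma\subset\pd\Omega$ be nonempty and open. Every $v\in H^1(D)$ with $Lv=0$ is a limit in $H^1(D)$ of functions $h[f]$ with $f\in C_c^\infty(\Sigma)$.
\end{lem}

\begin{proof}
Let $\ell$ be a bounded functional on $H^1(D)$ which annihilates these $h[f]$. Define $\psi\in H^1_0(\Omega)$ by
\[
\int_\Omega\gamma\nabla\varphi\cdot\nabla\psi\,dx=\ell(\varphi|_D),\qquad\varphi\in H^1_0(\Omega),
\]
and extend $\psi$ by zero. Choose a ball $U$ centered on $\Sigma$, disjoint from $\ov D$, with $U\cap\pd\Omega\subset\Sigma$. For $\chi\in C_c^\infty(U)$, the choice $\varphi=h[\chi|_{\pd\Omega}]-\chi$ gives $\int\gamma\nabla\chi\cdot\nabla\psi=0$. Hence $L\psi=0$ on the connected set $U\cup(\Omega\setminus\ov D)$. Since $\psi=0$ on $U\setminus\ov\Omega$, it vanishes on this whole set, and so $\psi\in H^1_0(D)$. Extending $v$ to an element of $H^1_0(\Omega)$, we get $\ell(v)=\int_D\gamma\nabla v\cdot\nabla\psi=0$. The Hahn--Banach theorem finishes the proof.
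\end{proof}

\begin{lem}\label{lem:affine}
Let $\rho\le1$ and $(s,q)\in X$. Let $Lv=0$ in $B_\rho=B_\rho(x_0)$, with $v=s+q(x-x_0)$ on $\pd B_\rho$. Then
\[
\frac1{|B_\rho|}\int_{B_\rho}|(v,\nabla v)-(s,q)|^2\,dx+\sup_{B_{\rho/2}}|\nabla v-q|^2\le C_\gamma\,\rho^2|q|^2.
\]
\end{lem}

\begin{proof}
The function $z=v-s-q(x-x_0)$ belongs to $H^1_0(B_\rho)$ and solves $Lz=-\nabla\cdot((\gamma-\gamma(x_0))q)$. Since $\gamma$ is Lipschitz, the energy estimate and the Poincar\'e inequality bound the first term. The rescaled interior Schauder estimate \cite[Chapter 5]{GM} then bounds the second.
\end{proof}

\subsection{Solutions with prescribed interior jets}\label{sec:jet}

In \cite{Sh}, the jet of a solution is prescribed at one boundary point. Here we prescribe it approximately at most interior points at once. No relation between the value and the gradient is required.

\begin{prop}\label{prop:lusin}
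Let $\xi:\Omega\to X$ be measurable, $\eta>0$, and $\Sigma\subset\pd\Omega$ nonempty and open. There is $f\in C_c^\infty(\Sigma)$ such that $h=h[f]$ satisfies $|(h,\nabla h)-\xi|\le\eta$ outside a set of measure at most $\eta$.
\end{prop}

\begin{proof}
By Lusin's theorem, we may assume that $\xi$ is uniformly continuous and bounded. Given $\rho>0$, Vitali's theorem provides finitely many disjoint closed balls in $\Omega$, of radii at most $\rho$, which cover all of $\Omega$ but a set of measure $\eta/2$. Let $D$ be the union of their interiors. On each ball, let $v$ be the solution in Lemma \ref{lem:affine}, with $(s,q)$ equal to the value of $\xi$ at the center. Then $\|(v,\nabla v)-\xi\|_{L^2(D)}\to0$ as $\rho\to0$. Fix a small $\rho$, approximate $v$ by Lemma \ref{lem:runge}, and apply Chebyshev's inequality.
\end{proof}

\subsection{Reformulation with layered fields}\label{sec:lam}

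Let $e=(1,0,\dots,0)$. By \eqref{gam} and \eqref{korn}, for each $F\in\MM$ there is a unique matrix $QF=Q(x)F$ of the form $c\otimes e$ such that
\begin{equation}\label{Q}
(\gamma\,QF)e=Fe.
\end{equation}
The map $Q$ is linear, and $|QF|\le C|F|$. We use it to transform the law.

\begin{lem}\label{lem:G}
For almost every $x$ and all $(s,y)\in X$, the equation
\begin{equation}\label{res}
p+QM(x,s,p)=y
\end{equation}
has a unique solution $p$. The function $G(x,s,y):=M(x,s,p)$ is measurable in $x$, is bounded by $\mu_0$, and has Lipschitz constant at most $C$ in $(s,y)$.
\end{lem}

\begin{proof}
Any solution has the form $p=y+c\otimes e$. For such $p$, equation \eqref{res} is equivalent to
\[
A(x,s,y+c\otimes e)e=(\gamma y)e.
\]
Both sides are Lipschitz in $(s,y,c)$. The left side is strongly monotone in $c$, by \eqref{ell} and \eqref{korn}. The usual contraction argument gives a unique $c$, measurable in $x$ and Lipschitz in $(s,y)$.
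\end{proof}

We also need the operator
\begin{equation}\label{T}
T:L^2(\Omega;\MM)\to L^2(\Omega;X),\qquad TF=(w[F],\nabla w[F]+QF).
\end{equation}
It has norm at most $C$, and it is the same for $A$ and $\ti A$. Fix a nonempty open set $\Sigma\subset\pd\Omega$. For $\phi\in H^1(\Omega)$ with $L\phi=0$, put
\[
\ep(\phi)=\sup_{f\in C_c^\infty(\Sigma)}\big|\langle\Gamma_Af-\Gamma_{\ti A}f,\phi|_{\pd\Omega}\rangle\big|.
\]
This is finite by \eqref{id}.

\begin{prop}\label{prop:lam}
Let $\xi_1,\dots,\xi_r:\Omega\to X$ be measurable. There are $F,\ti F:\Omega\to\MM$, measurable and bounded by $\mu_0$, such that
\begin{equation}\label{lam}
F=\frac1r\sum_{i=1}^rG(\xi_i+TF),\qquad\ti F=\frac1r\sum_{i=1}^r\ti G(\xi_i+T\ti F),
\end{equation}
and, for every $\phi\in H^1(\Omega)$ with $L\phi=0$,
\begin{equation}\label{lamdata}
\Big|\int_\Omega(F-\ti F)\cdot\nabla\phi\,dx\Big|\le\ep(\phi).
\end{equation}
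\end{prop}

\begin{proof}
\textbf{Step 1.} The boundary data.

Let $\chi_i$ be the $1$-periodic extension of the indicator function of $[\frac{i-1}r,\frac ir)$, and let $\chi_i^k(x)=\chi_i(kx_1)$. Then $\chi_i^k\to1/r$ weakly-$*$ in $L^\infty$. By Proposition \ref{prop:lusin}, there are $f_k\in C_c^\infty(\Sigma)$ such that $h_k=h[f_k]$ satisfies
\begin{equation}\label{meas}
(h_k,\nabla h_k)-\sum_i\chi_i^k\xi_i\to0\quad\text{in measure}.
\end{equation}
Let $u_k,\ti u_k$ be the solutions with boundary value $f_k$. Put $F_k=M(u_k,\nabla u_k)$ and $\ti F_k=\ti M(\ti u_k,\nabla\ti u_k)$. These fields are bounded by $\mu_0$, so along a subsequence $F_k\wto F$ and $\ti F_k\wto\ti F$ in $L^2$. Inequality \eqref{lamdata} follows from \eqref{id}. It remains to prove \eqref{lam}, and it suffices to do so for $F$.

\medskip
\textbf{Step 2.} Weak limits.

We have $u_k=h_k+w_k$ with $w_k=w[F_k]$. The $w_k$ converge to $w=w[F]$ weakly in $H^1_0$ and strongly in $L^2$. The fields $\sigma_k=\gamma\nabla w_k+F_k$ are divergence free, and they converge weakly to $\sigma=\gamma\nabla w+F$. We claim that, weakly in $L^2$,
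\begin{equation}\label{cc}
\chi_i^k\,\pd_\alpha w_k\wto\frac1r\,\pd_\alpha w\quad(2\le\alpha\le n),\qquad\chi_i^k\,\sigma_ke\wto\frac1r\,\sigma e.
\end{equation}
All these sequences are bounded in $L^2$. The first limit holds because $\chi_i^k\pd_\alpha w_k=\pd_\alpha(\chi_i^kw_k)$. For the second, let $\Theta$ be a periodic primitive of $\chi_i-1/r$, and let $\varphi\in C_c^\infty(\Omega;\re^N)$. Testing $\nabla\cdot\sigma_k=0$ against $k^{-1}\Theta(kx_1)\varphi$ gives
\[
\int(\chi_i^k-\tfrac1r)\,\sigma_ke\cdot\varphi\,dx=-\frac1k\int\Theta(kx_1)\,\sigma_k\cdot\nabla\varphi\,dx\to0.
\]

\textbf{Step 3.} Comparison with a layered field.

Write $\xi_i=(s_i,q_i)$, and define the $L^2$ fields
\[
M^i=G(\xi_i+TF),\qquad E^i=\nabla w+Q(F-M^i),\qquad\sigma^i=\gamma E^i+M^i.
\]
By \eqref{res}, we have $M^i=M(s_i+w,q_i+E^i)$. By \eqref{Q},
\begin{equation}\label{jump}
E^i-\nabla w\in\re^N\otimes e,\qquad(\sigma^i-\sigma)e=0.
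\end{equation}
Put $E_k=\sum_i\chi_i^kE^i$ and $\tau_k=\sum_i\chi_i^k\sigma^i$. From \eqref{cc} and \eqref{jump}, we obtain
\[
\int\sigma_k\cdot E_k\to\frac1r\sum_i\int\sigma\cdot E^i,\qquad
\int\tau_k\cdot\nabla w_k\to\frac1r\sum_i\int\sigma^i\cdot\nabla w.
\]
Also $\int\tau_k\cdot E_k\to\frac1r\sum_i\int\sigma^i\cdot E^i$, and $\int\sigma_k\cdot\nabla w_k=0=\int\sigma\cdot\nabla w$. Therefore
\begin{equation}\label{dc}
\int(\sigma_k-\tau_k)\cdot(\nabla w_k-E_k)\to\frac1r\sum_i\int(\sigma-\sigma^i)\cdot(\nabla w-E^i)=0,
\end{equation}
where the last equality follows from \eqref{jump}.

Now let $F_k'=M(u_k,\nabla h_k+E_k)$. Since $M$ is Lipschitz, \eqref{meas} and the convergence $w_k\to w$ show that $F_k'-\sum_i\chi_i^kM^i\to0$ in measure. \emph{Because $M$ is bounded}, this convergence also holds in $L^2$. Consequently
\[
A(u_k,\nabla h_k+\nabla w_k)-A(u_k,\nabla h_k+E_k)=\sigma_k-\gamma E_k-F_k'=\sigma_k-\tau_k+o(1)
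\]
in $L^2$. Ellipticity \eqref{ell} and \eqref{dc} give $\pi(\nabla w_k-E_k)\to0$ in $L^2$. By \eqref{lip} and \eqref{gam}, it follows that $F_k-F_k'\to0$ in $L^2$. Hence $F_k\wto\frac1r\sum_iM^i$, which is \eqref{lam}.
\end{proof}

\subsection{Determination of the transformed law}\label{sec:det}

Identify $X$ with $\re^d$. For a positive integer $R$, let $Z_R$ be the set of points of the lattice $R^{-1}\mathbb Z^d$ in the cube $[0,R)^d$. Define
\[
m(x)=\frac1{\#Z_R}\sum_{\zeta\in Z_R}G(x,\zeta).
\]
This average is almost invariant under translations:
\begin{equation}\label{avg}
\Big|\frac1{\#Z_R}\sum_{\zeta\in Z_R}G(x,\zeta+\eta)-m(x)\Big|\le C\,\frac{1+|\eta|}R,\qquad\eta\in X.
\end{equation}
Indeed, replacing $\eta$ by a nearest lattice point costs $C/R$, since $G$ is Lipschitz. Translation by that lattice point moves a fraction at most $C(1+|\eta|)/R$ of $Z_R$ out of $Z_R$, and $G$ is bounded.

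The functions which the data compare directly are
\begin{equation}\label{H}
H(x,\xi)=G(x,\xi+Tm(x))-m(x),\qquad\ti H(x,\xi)=\ti G(x,\xi+T\ti m(x))-\ti m(x).
\end{equation}
They depend on $R$, but their bounds and Lipschitz constants in $\xi$ are uniform in $R$. Put
\[
\delta_R(x)=\sup_{\xi\in X}|H(x,\xi)-\ti H(x,\xi)|\le4\mu_0.
\]
Let $J=nN$, let $I_1,\dots,I_J$ be an orthonormal basis of $\MM$, and let $\kappa=1/(2\sqrt J)$.

\begin{prop}\label{prop:delta}
Let $\phi_1,\dots,\phi_J\in H^1(\Omega)$ solve $L\phi_j=0$. Suppose that $|\nabla\phi_j-I_j|\le\kappa$ on a measurable set $S\subset\Omega$, for all $j$. Then
\[
\limsup_{R\to\infty}\int_S\delta_R^2\,dx\le C\ep,\qquad\ep:=\max_j\ep(\phi_j).
\]
\end{prop}

\begin{proof}
Write $\delta=\delta_R$. Below, $O(1/R)$ denotes a number, or a field in $L^2$, of size at most $C'/R$. The constant $C'$ may depend on the norms $\|\nabla\phi_j\|$, but not on the choices made in the proof.

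\medskip
\textbf{Step 1.} Probing with a fraction of the layers.

Let $\vartheta:\Omega\to[0,1]$ and $\xi:\Omega\to X$ be measurable. Apply Proposition \ref{prop:lam} to the following fields, indexed by $1\le i\le R$ and $\zeta\in Z_R$:
\[
\xi_{i,\zeta}(x)=\begin{cases}\xi(x),& i\le R\vartheta(x),\\ \zeta,& i>R\vartheta(x).\end{cases}
\]
At the point $x$, the proportion of indices of the first kind is within $1/R$ of $\vartheta(x)$. Since $\|TF\|\le C$, formulas \eqref{lam} and \eqref{avg} give
\[
F=\vartheta\,G(\xi+TF)+(1-\vartheta)m+O(1/R),
\]
and likewise for $\ti F$. In terms of $V=F-m$ and $\ti V=\ti F-\ti m$, this reads
\begin{equation}\label{V}
V=\vartheta H(\xi+TV)+O(1/R),\qquad\ti V=\vartheta\ti H(\xi+T\ti V)+O(1/R).
\end{equation}
The special case $\vartheta=0$ of \eqref{V} and \eqref{lamdata} shows that $|\int(m-\ti m)\cdot\nabla\phi_j|\le\ep+O(1/R)$. Returning to a general $\vartheta$, we conclude that
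\begin{equation}\label{Vdata}
\Big|\int(V-\ti V)\cdot\nabla\phi_j\,dx\Big|\le2\ep+O(1/R).
\end{equation}

\textbf{Step 2.} Removing the nonlocal term.

Choose $\vartheta_0=1/C\le1$ so small that the product of $\vartheta_0$, the norm of $T$, and the Lipschitz constant of $H$ or $\ti H$ is at most $1/2$. Assume that $\vartheta\le\vartheta_0$ and that $\vartheta=0$ outside $S$. Given a measurable $\xi_*:\Omega\to X$, use Step 1 with
\[
\xi=\xi_*-TV_*,\qquad V_*=\vartheta H(\xi_*).
\]
The first equation in \eqref{V} becomes
\[
V-V_*=\vartheta\big[H(\xi_*+T(V-V_*))-H(\xi_*)\big]+O(1/R).
\]
Thus $V-V_*=O(1/R)$. With $W=\ti V-V_*$, the second equation becomes
\begin{equation}\label{W}
W=\vartheta(\ti H-H)(\xi_*)+\vartheta\big[\ti H(\xi_*+TW)-\ti H(\xi_*)\big]+O(1/R).
\end{equation}
Thus $\|W\|\le2\|\vartheta\delta\|+O(1/R)$. Pair \eqref{W} with $\nabla\phi_j$, and use \eqref{Vdata} and the bound $|\nabla\phi_j|\le2$ on $S$. The Cauchy--Schwarz inequality gives
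\begin{equation}\label{key}
\Big|\int\vartheta\,(\ti H-H)(\xi_*)\cdot\nabla\phi_j\,dx\Big|\le2\ep+C\|\vartheta\|\,\|\vartheta\delta\|+O(1/R).
\end{equation}

\textbf{Step 3.} Choice of the probe.

Fix an enumeration of a countable dense subset of $X$. Let $\xi_*(x)$ be its first element with $|(\ti H-H)(x,\xi_*(x))|\ge\delta(x)/2$. This function is measurable. On $S$ we have $\max_j|P\cdot\nabla\phi_j|\ge\kappa|P|$ for all $P\in\MM$. So $S$ is a union of $2J$ measurable sets $S'$, on each of which
\[
\pm(\ti H-H)(\xi_*)\cdot\nabla\phi_j\ge\kappa\delta/2
\]
for one fixed $j$ and one fixed sign. Take $\vartheta=t\delta$ on $S'$ and $\vartheta=0$ elsewhere, where $0<t\le\vartheta_0/(4\mu_0)$. Since $\delta\le4\mu_0$, inequality \eqref{key} yields
\[
\frac{\kappa t}2\int_{S'}\delta^2\,dx\le2\ep+Ct^2\int_{S'}\delta^2\,dx+O(1/R).
\]
Fix $t=1/C$ small enough to absorb the middle term, and sum over the sets $S'$.
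\end{proof}

The shifts in \eqref{H} are unknown. The normalization $A(x,s,0)=0$ removes them.

\begin{prop}\label{prop:shift}
For every $R$,
\[
\int_\Omega\sup_{s,p}|A-\ti A|^2\,dx\le C\int_\Omega\delta_R^2\,dx.
\]
\end{prop}

\begin{proof}
Put $z=w[m-\ti m]\in H^1_0(\Omega)$ and $b=\gamma\nabla z+m-\ti m$. Then $\nabla\cdot b=0$ by \eqref{w}. Fix $x$ and $(s,p)$, and let
\[
\xi=\big(s,\,p+QM(s,p)\big)-Tm.
\]
By Lemma \ref{lem:G}, we have $H(\xi)=M(s,p)-m$. Moreover,
\[
\xi+T\ti m=\big(s-z,\ p+QM(s,p)-\nabla z-Q(m-\ti m)\big).
\]
Hence $\ti H(\xi)=\ti M(s-z,\ti p)-\ti m$, where by \eqref{res}
\[
\ti p=p-\nabla z+Q\big(H(\xi)-\ti H(\xi)\big).
\]
Since $\ti M$ is Lipschitz, it follows that
\[
\big|M(s,p)-\ti M(s-z,p-\nabla z)-(m-\ti m)\big|\le C\delta_R.
\]
Equivalently, for almost every $x$ and all $(s,p)$,
\begin{equation}\label{shift}
\big|A(s,p)-\ti A(s-z,p-\nabla z)-b\big|\le C\delta_R.
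\end{equation}
Setting $(s,p)=(0,0)$ gives $|\ti A(-z,-\nabla z)+b|\le C\delta_R$. Since $\int b\cdot\nabla z=0$, ellipticity yields
\[
\lambda_0\|\pi\nabla z\|^2\le\int\big(\ti A(-z,-\nabla z)+b\big)\cdot(-\nabla z)\,dx\le C\|\delta_R\|\,\|\nabla z\|.
\]
By \eqref{korn}, we get $\|z\|_{H^1}\le C\|\delta_R\|$, and then also $\|b\|\le C\|\delta_R\|$. Finally, \eqref{shift} and \eqref{lip} imply
\[
\sup_{s,p}|A-\ti A|\le C\big(\delta_R+|b|+|z|+|\nabla z|\big),
\]
and the claim follows.
\end{proof}

\section{Proofs of Theorems}\label{sec:proof}

\textbf{Proof of Theorem \ref{thm:unique}.}
Let $\eta>0$. Apply Proposition \ref{prop:lusin}, with the patch $\Sigma'$, to the constant fields $(0,I_j)$. We obtain $\phi_j=h[g_j]$, with $g_j\in C_c^\infty(\Sigma')$, such that $|\nabla\phi_j-I_j|\le\kappa$ for all $j$ on a set $S$ with $|\Omega\setminus S|\le\eta$. Propositions \ref{prop:delta} and \ref{prop:shift}, together with the bound $\delta_R\le4\mu_0$, give
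\begin{equation}\label{patch}
\int_\Omega\sup_{s,p}|A-\ti A|^2\,dx\le C\Big(\max_j\ep(\phi_j)+\eta\Big).
\end{equation}
By hypothesis each $\ep(\phi_j)$ is zero. The constant $C$ does not depend on $\eta$, so we may let $\eta\to0$. \qed

\bigskip\noindent
\textbf{Proof of Theorem \ref{thm:stable}.}
If $\gamma$ is constant, apply Propositions \ref{prop:delta} and \ref{prop:shift} with $\phi_j(x)=I_jx$ and $S=\Omega$.

In general, let $\Omega'$ be a ball containing $\ov\Omega$, and let $x_0\in\ov\Omega$. For small $\rho$, Lemma \ref{lem:affine} gives solutions $v_j$ on $B_\rho(x_0)$ with $|\nabla v_j-I_j|\le\kappa/2$ on $B_{\rho/2}(x_0)$. Approximate them in $H^1(B_\rho(x_0))$ by Lemma \ref{lem:runge}, applied in $\Omega'$. By the interior Schauder estimate, we obtain solutions $\phi_j\in C^1(\Omega')$ with $|\nabla\phi_j-I_j|\le\kappa$ on $B_{\rho/2}(x_0)$.

Finitely many of these smaller balls cover $\ov\Omega$. Let $g_1,\dots,g_l$ be the traces on $\pd\Omega$ of all the corresponding $\phi_j$. Apply Proposition \ref{prop:delta} on the intersection of $\Omega$ with each ball, add the results, and use Proposition \ref{prop:shift}. \qed

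\bigskip\noindent
\textbf{Proof of Theorem \ref{thm:scalar} and Corollary \ref{cor}.}
Identity \eqref{id} does not use admissibility, and its last term is bounded uniformly in $f$. Therefore
\[
\langle\Gamma_\gamma f,g\rangle=\lim_{t\to\infty}t^{-1}\langle\Gamma_A(tf),g\rangle.
\]
In each case, the linear DN maps of $\gamma$ and $\ti\gamma$ thus agree on the part of the boundary where data are given.

Under the hypotheses of Theorem \ref{thm:scalar}, $ap$ and $\ti ap$ are saturating laws. A positive Lipschitz scalar conductivity is determined by its DN map, by \cite{BU} if $n=2$ and by \cite{CR} if $n\ge3$. So $\gamma=\ti\gamma$, and Theorem \ref{thm:unique} gives $ap=\ti ap$. Hence $a=\ti a$ for $p\ne0$, and for $p=0$ by continuity.

For the first part of the corollary, we use the main theorem of \cite{O1}. It states that a smooth metric on a compact connected manifold of dimension at least three is determined by its DN form on any nonempty open boundary patch, up to a diffeomorphism fixing that patch. We apply it to the metrics $g,\ti g$ defined by $\gamma=\sqrt{\det g}\,g^{-1}$ and the same formula for $\ti\gamma$. This gives $\ti\gamma=\Phi_*\gamma$, with $\Phi$ the identity on $\Sigma$. The law $\Phi_*A$ is saturating with limit $\ti\gamma$. Selecting the solutions $u\circ\Phi^{-1}$, it has the same data on $\Sigma$ as $A$. Theorem \ref{thm:unique} gives $\ti A=\Phi_*A$.

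For the second part, we use \cite[Theorem 1.1]{O2}. It states that smooth Lam\'e moduli with $\mu>0$ and $3\lambda+2\mu>0$, on the closure of a smooth bounded connected domain in $\re^3$, are determined by the full DN map. These inequalities follow from \eqref{gam}. Thus $\gamma=\ti\gamma$, and Theorem \ref{thm:unique} applies. \qed

\begin{rem}\label{rem:sharp}
The exponent in \eqref{stab} is optimal. Let $\ti A=\gamma p$. Let $A=\gamma p+1_B(x)\beta(p)$, where $B\subset\Omega$ is a ball and
\[
\beta(p)=c\,\frac{\pi p}{\sqrt{1+|\pi p|^2}}
\]
with $c>0$ small and fixed. The left side of \eqref{stab} equals $c^2|B|$. The right side is at most a constant times $|B|$, by \eqref{id} and the boundedness of $\nabla h[g_j]$. Letting $|B|\to0$ excludes any higher power.
\end{rem}

\begin{rem}
Two further forms of stability follow from the proofs. If the flux is measured only on $\Sigma'$, then \eqref{patch} still gives a modulus of continuity, uniform over all laws with the given $\gamma,\lambda_0,\mu_0$. If $A$ and $\ti A$ are $C^\alpha$ in $x$, uniformly in $(s,p)$, then interpolation in \eqref{stab} gives $\sup_{x,s,p}|A-\ti A|\le C\ep^{\alpha/(n+2\alpha)}$. Here $\ep$ is the right side of \eqref{stab}, and $C$ also depends on the H\"older bounds.
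\end{rem}

\begin{rem}\label{rem:large}
Any law $A_0$ satisfying \eqref{ell} and \eqref{lip} agrees with a saturating law on a prescribed set $|p|\le p_0$. To see this, let $\chi_0:\re\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
A=\chi A_0+(1-\chi)\gamma p,\qquad\chi=\chi_0\big(\eta\log(|\pi p|/p_0)\big).
\]
Differentiating $\chi$ contributes only $O(\eta)$ to $\nabla_pA$, so $A$ is saturating when $\eta$ is small.

Now take $N=1$, $\gamma=I$, and $A_0=(\Phi_*I)p$, where $\Phi$ is a nontrivial diffeomorphism equal to the identity near $\pd\Omega$. This is Tartar's example: $A_0$ differs from the law $p$ but has the same DN map. So \eqref{sat} cannot be weakened to $|M|\le C|p|$. Moreover, given a bounded subset of $C^2(\pd\Omega)$, the truncated law $A$ has the same DN map as the law $p$ on that subset once $p_0$ is large. So Theorems \ref{thm:unique} and \ref{thm:stable} do require unbounded families of data. Our proof gives no bound on the size of the data needed for a given accuracy.
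\end{rem}

\begin{thebibliography}{CFKKU}
\small

\bibitem[Alb]{Alb} G. Alberti, A Lusin type theorem for gradients, \emph{J. Funct. Anal.} 100 (1991).

\bibitem[Ale]{Ale} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988).

\bibitem[AKS]{AKS} N. Aronszajn, A. Krzywicki, J. Szarski, A unique continuation theorem for exterior differential forms on Riemannian manifolds, \emph{Ark. Mat.} 4 (1962).

\bibitem[BU]{BU} R. Brown, G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem[CR]{CR} P. Caro, K. Rogers, Global uniqueness for the Calder\'on problem with Lipschitz conductivities, \emph{Forum Math. Pi} 4 (2016).

\bibitem[CFKKU]{CFKKU} C. C\^arstea, A. Feizmohammadi, Y. Kian, K. Krupchyk, G. Uhlmann, The Calder\'on inverse problem for isotropic quasilinear conductivities, \emph{Adv. Math.} 391 (2021).

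\bibitem[CK]{CK} C. C\^arstea, M. Kar, Recovery of coefficients for a weighted $p$-Laplacian perturbed by a linear second order term, \emph{Inverse Problems} 37 (2021).

\bibitem[DR]{DR} B. Dehman, L. Robbiano, La propri\'et\'e du prolongement unique pour un syst\`eme elliptique. Le syst\`eme de Lam\'e, \emph{J. Math. Pures Appl.} 72 (1993).

\bibitem[GM]{GM} M. Giaquinta, L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem[GW]{GW} B. Gleich, J. Weizenecker, Tomographic imaging using the nonlinear response of magnetic particles, \emph{Nature} 435 (2005).

\bibitem[HS]{HS} D. Hervas, Z. Sun, An inverse boundary value problem for quasilinear elliptic equations, \emph{Comm. Partial Differential Equations} 27 (2002).

\bibitem[JK]{JK} D. Johansson, Y. Kian, Recovery of nonlinear material parameters in a quasilinear Lam\'e system, arXiv:2601.15881.

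\bibitem[KN]{KN} H. Kang, G. Nakamura, Identification of nonlinearity in a conductivity equation via the Dirichlet-to-Neumann map, \emph{Inverse Problems} 18 (2002).

\bibitem[Ki]{Ki} Y. Kian, Lipschitz and H\"older stable determination of nonlinear terms for elliptic equations, \emph{Nonlinearity} 36 (2023).

\bibitem[KKU]{KKU} Y. Kian, K. Krupchyk, G. Uhlmann, Partial data inverse problems for quasilinear conductivity equations, arXiv:2010.11409.

\bibitem[KV]{KV} R. Kohn, M. Vogelius, Identification of an unknown conductivity by means of measurements at the boundary, \emph{SIAM-AMS Proc.} 14 (1984).

\bibitem[Lax]{Lax} P. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956).

\bibitem[LW]{LW} T. Liimatainen, R. Wu, Calder\'on problem for the quasilinear conductivity equation in dimension 2, arXiv:2309.11047.

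\bibitem[Lin]{Lin} Y.-H. Lin, The Calder\'on problem for the infinity Laplacian with large affine boundary data, arXiv:2608.17797.

\bibitem[Mal]{Mal} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1956).

\bibitem[Man]{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001).

\bibitem[Mi]{Mi} G. Milton, \emph{The theory of composites}, Cambridge University Press, 2002.

\bibitem[MU]{MU} C. Mu\~noz, G. Uhlmann, The Calder\'on problem for quasilinear elliptic equations, arXiv:1806.09586.

\bibitem[O1]{O1} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 24 September 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI, Global uniqueness for the smooth isotropic elasticity inverse problem, preprint, 24 September 2026, github.com/openai/math.

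\bibitem[Sh]{Sh} R. Shankar, Recovering a quasilinear conductivity from boundary measurements, arXiv:1910.07890.

\bibitem[Su]{Su} Z. Sun, On a quasilinear inverse boundary value problem, \emph{Math. Z.} 221 (1996).

\bibitem[SuU]{SuU} Z. Sun, G. Uhlmann, Inverse problems in quasilinear anisotropic media, \emph{Amer. J. Math.} 119 (1997).

\bibitem[SyU]{SyU} J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987).

\bibitem[T]{T} L. Tartar, \emph{The general theory of homogenization}, Springer, 2009.

\bibitem[WZ]{WZ} R. Wu, T. Zhou, Partial data Calder\'on problem for quasilinear conductivities in dimension 2, arXiv:2607.17126.

\end{thebibliography}

\end{document}
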